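\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{d}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{The Thermodynamic Limit of Quantum Coulomb Systems:\\
A Short Proof of the Abstract Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hainzl, Lewin and Solovej found conditions on an energy $E$, defined on the
bounded open subsets of $\R^3$, under which $E(\Omega_n)/|\Omega_n|$ has the
same limit along all regular sequences of growing domains. Their theorem
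yields the thermodynamic limit of several quantum Coulomb systems.

We give a short and self-contained proof of it. We use a tiling in which the
number of relevant tiles stays bounded as the domain grows, and the upper
bound then reduces to an elementary inequality on a finite set. Two hypotheses
are weakened along the way: subadditivity of the entropy replaces strong
subadditivity, and stability is needed only in its weak form.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Thermodynamics takes for granted that the energy of a large sample of matter
is proportional to its volume, whatever its shape. If $E(\Omega)$ is the
ground state energy or the free energy of electrons and nuclei confined to
$\Omega\subset\R^3$, the claim is that
\begin{equation}\label{eq:goal}
\lim_{n\to\infty}\frac{E(\Omega_n)}{|\Omega_n|}=\bar e
\end{equation}
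for growing domains with negligible boundary, with one constant $\bar e$ for
all such sequences. The Coulomb potential is not integrable at infinity, so
this can only hold because charges screen one another.

The lower bound $E(\Omega)\geq-\kappa|\Omega|$ is the stability of matter,
established by Dyson and Lenard \cite{DL} and, by another method, by Lieb and
Thirring \cite{LT}. The limit \eqref{eq:goal} was obtained by Lieb and
Lebowitz \cite{LL} for rotation-invariant systems, and by Fefferman \cite{F}
for a crystal. Hainzl, Lewin and Solovej \cite{HLS1} then isolated six
properties \textbf{(A1)}--\textbf{(A6)} of an abstract function $E$ which
imply \eqref{eq:goal}, and they verified them for three Coulomb models in
\cite{HLS2}. In their work screening enters through an inequality of Graf and
Schenker \cite{GS}, which has its origin in work of Conlon, Lieb and Yau
\cite{CLY}. The method is reviewed in \cite{HLS3,S}. It was carried over to
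random nuclei by Blanc and Lewin \cite{BL}, and adapted to the uniform electron
gas by Lewin, Lieb and Seiringer \cite{LLS}. We know of no proof of the
abstract theorem other than the original one.

\medskip

Our purpose is to give a simpler proof of this result, which is
\cite[Theorem~2]{HLS1}. Let us describe informally the two assumptions that
matter most. The first says that the energy of a domain is at least the
average of what is seen through a moving copy of a reference set $\triangle$:
\begin{description}
\item[(A5)] $\displaystyle E(\Omega)\geq\frac1{|\ell\triangle|}
\int E(\Omega\cap g\ell\triangle)\,dg-\text{error}$,
\end{description}
where $g$ runs over the rigid motions. It gives the lower bound in
\eqref{eq:goal}. The second concerns a large copy $T$ of $\triangle$ which is
cut into smaller copies. To each family $\cP$ of these tiles it attaches a
number
\begin{description}
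\item[(A6)] $F(\cP)=\text{energies of the tiles}+\text{pair interactions}
-\text{entropy term}$.
\end{description}
Up to errors, $F(\cP)$ is an upper bound for the energy of the union of the
tiles in $\cP$, and it equals $E(T)$ when all tiles are taken. Moreover, the
total interaction is almost nonnegative on average over the positions of the
tiling.

The difficulty lies in the upper bound, and we keep the geometric set-up of
\cite{HLS1}. One encloses $\Omega_n$ in a set $T$ of comparable volume, a
device going back to Fisher \cite{Fi}. One selects a tiling by averaging, and
one controls the terms of $F$ by testing on one and two tiles. In \cite{HLS1}
the number of tiles tends to infinity with $n$, and much of the proof is spent
on keeping the accumulated errors small. Our argument differs in three ways.
\begin{itemize}
\item We take tiles of size $\eps|\Omega_n|^{1/3}$ and let $n\to\infty$
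\emph{before} $\eps\to0$. The number of tiles is then bounded, so errors of
size $o(|\Omega_n|)$ can be added freely. The separate estimates on energies,
interactions and entropies \cite[Lemmas~6, 7 and~9]{HLS1} give way to
Lemma~\ref{lem:finite} below, whose proof takes a few lines.
\item We measure the error in the lower bound against $|\Omega_n|$, and not
against the volume of the set being estimated. A tile which barely meets $T$
is then no different from any other. The classification of boundary tiles and
the study of their regularity \cite[Lemma~8]{HLS1} disappear.
\item We choose $T$ by averaging as well. It is therefore unnecessary to prove
beforehand that the limit exists for copies of $\triangle$
\cite[Theorem~1]{HLS1}.
\end{itemize}

The proof also gives more than the original statement. It does not use strong
subadditivity, which for quantum systems is the theorem of Lieb and Ruskai
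\cite{LR}; ordinary subadditivity is enough. And it works under the weak
stability condition \textbf{(A2')}, a case which the original argument does
not cover \cite[Remark~11]{HLS1}.

\medskip

Section~\ref{sec:results} contains the assumptions and the statements, first
for the reference set and then for general domains. Section~\ref{sec:proofs}
contains the proofs, in which no result of \cite{HLS1} is used. Numbered
references to \cite{HLS1} are to the version dated December 18, 2008.

\section{Abstract Setting and Results}\label{sec:results}

The framework and the labels of the assumptions come from \cite{HLS1}. Our
hypotheses are implied by those made there, see Remark~\ref{rem:compare}.

\subsection{Definitions}

\subsubsection*{Regular sets}

Let $\cM$ be the family of bounded open subsets of $\R^3$. We write $|A|$ for
the Lebesgue measure of $A$, $B(x,L)$ for the open ball of center $x$ and
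radius $L$, and
\[
\partial_t\Omega:=\{x\in\R^3\ |\ \dist(x,\partial\Omega)\leq t\}.
\]
The distance to the empty set is $+\infty$. Fix a function
$\eta:[0,t_0)\to[0,\infty)$ with $\eta(t)\to0$ as $t\to0$.

\begin{definition}[Fisher regularity \cite{Fi}]
The class $\cR_\eta$ consists of the sets $\Omega\in\cM$ such that
$|\partial_{t|\Omega|^{1/3}}\Omega|\leq\eta(t)|\Omega|$ for $0\leq t<t_0$.
\end{definition}

In particular, if $\Omega_n\in\cR_\eta$ and $|\Omega_n|\to\infty$, then
\begin{equation}\label{eq:vanHove}
|\partial_t\Omega_n|=o(|\Omega_n|)\qquad\text{for every fixed }t>0.
\end{equation}

\subsubsection*{Rigid motions}

An element $g=(u,R)$ of the group $G=\R^3\rtimes SO(3)$ acts by $gx=Rx+u$. We
use the Haar measure $d\lambda(g)=du\,dR$, where $dR$ has total mass one. It
is both left and right invariant. Integrating first in $u$ shows that
\begin{equation}\label{eq:Haar}
\lambda\{g\in G\ |\ 0\in gA\}=|A|
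\end{equation}
for every Borel set $A\subseteq\R^3$. Positive numbers act by dilation about
the origin.

\subsection{Thermodynamic limit for the reference set}

We are given two classes of domains $\cR$, $\cR'$ and a reference set
$\triangle$, subject to the following conditions.
\begin{description}
\item[(P1)] $\emptyset\in\cR\subseteq\cR_\eta$, and $g\ell\Omega\in\cR$
whenever $\Omega\in\cR$, $g\in G$ and $\ell\geq1$.
\item[(P2)] $\cR\subseteq\cR'\subseteq\cM$.
\item[(P3)] $\triangle$ belongs to $\cR$, is convex and contains $0$.
\end{description}
We fix radii $0<r_0\leq1\leq r_1$ with
$B(0,r_0)\subseteq\triangle\subseteq B(0,r_1)$. For some fixed $\ell_*\geq1$
we put $\cM_\triangle:=\{g\ell\triangle\ |\ g\in G,\ \ell\geq\ell_*\}$. The
\emph{regularized volume} of $\Omega\in\cM$ is
\[
|\Omega|_{\rm r}:=\inf\{|\Omega'|\ :\ \Omega\subseteq\Omega'\in\cR\}.
\]
It is finite and at least $|\Omega|$, with equality when $\Omega\in\cR$.

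The assumptions on the energy $E:\cM\to\R$ involve constants
$\kappa,\delta>0$, a function $\alpha\geq0$ tending to zero at infinity, a
function $\hat e:\cR\to\R$ and a class $\cM_5\subseteq\cM$. Here and in
\textbf{(A6)}, it is understood that the integrals and sums are well defined;
in particular, the integrands are measurable.
\begin{description}
\item[(A1)] \textit{(Normalization).} $E(\emptyset)=0$.
\item[(A2')] \textit{(Weak stability).} $E(\Omega)\geq-\kappa|\Omega|_{\rm r}$
for $\Omega\in\cM$.
\item[(A3)] \textit{(Translation invariance in average).} For nonempty
$\Omega\in\cR$ and $L\geq1$,
\[
\left|\frac1{|B(0,L)|}\int_{B(0,L)}\frac{E(\Omega+u)}{|\Omega|}\,du
-\hat e(\Omega)\right|\leq\alpha(L).
\]
\item[(A4)] \textit{(Continuity).} If $\Omega\in\cR$ contains
$\Omega'\in\cR'$ and $\dist(\partial\Omega,\partial\Omega')>\delta$, then
\[
E(\Omega)\leq E(\Omega')+\kappa|\Omega\setminus\Omega'|
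+|\Omega|\,\alpha(|\Omega|).
\]
\item[(A5)] \textit{(Subaverage property).} For $\Omega\in\cM_5$ and
$\ell\geq1$,
\[
E(\Omega)\geq\frac{1-\alpha(\ell)}{|\ell\triangle|}
\int_GE(\Omega\cap g\ell\triangle)\,d\lambda(g)
-|\Omega|_{\rm r}\,\alpha(\ell).
\]
\end{description}

\begin{thm}[Limit for the reference set \cite{HLS1}]\label{thm:reference}
Suppose that \textnormal{\textbf{(P1)}--\textbf{(P3)}},
\textnormal{\textbf{(A1)}}, \textnormal{\textbf{(A2')}} and
\textnormal{\textbf{(A3)}--\textbf{(A5)}} hold, with
$\cM_5\supseteq\cM_\triangle$. As $\ell\to\infty$, the functions
\[
e_\ell(g):=\frac{E(g\ell\triangle)}{|\ell\triangle|}
\]
converge uniformly on $G$ to a constant $\bar e$. If a second set $\triangle'$
satisfies the same hypotheses, and
$\cM_5\supseteq\cM_\triangle\cup\cM_{\triangle'}$, then the two constants
agree.
\end{thm}

This is \cite[Theorem~1 and Remark~7]{HLS1}. A proof is included in
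Section~\ref{sec:proof1}, so that the identification of the limit in the next
theorem is self-contained too.

\subsection{Thermodynamic limit for general domains}

We now ask that the reference set tile space.
\begin{description}
\item[(P4)] There is a discrete subgroup $\Gamma$ of $G$ such that the sets
$\mu\triangle$, $\mu\in\Gamma$, are pairwise disjoint and their closures cover
$\R^3$.
\end{description}
The boundary of a convex set has measure zero, so the open tiles cover almost
every point. The \emph{inner approximation} $A_{\tau,\ell,g}(\Omega)$ is the
union of those sets $\ell g\mu(1+\tau)\triangle$, $\mu\in\Gamma$, which lie in
$\Omega$ and whose boundary is at distance greater than $\delta$ from
$\partial\Omega$. The next condition makes it admissible in \textbf{(A4)}.
\begin{description}
\item[(P5)] For each $\tau_0>0$ there are $\ell_0,\ell_1>0$ such that
$A_{\tau,\ell,g}(\Omega)\in\cR'$ whenever $\Omega\in\cR$, $g\in G$,
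$0\leq\tau\leq\tau_0$ and $\ell_0\leq\ell\leq\ell_1|\Omega|^{1/3}$.
\end{description}

The last assumption involves a function $\tau(\ell)\geq0$ tending to zero at
infinity, and the tiles and enlarged tiles
\[
D_\mu:=\ell g\mu\triangle\quad\subseteq\quad
D_\mu^+:=\ell g\mu(1+\tau(\ell))\triangle,
\]
whose dependence on $\ell$ and $g$ is left implicit.
\begin{description}
\item[(A6)] \textit{(Local energy decomposition).} For each
$T\in\cM_\triangle$ and $\ell\geq1$ there are real functions $E^T_\ell(g)$,
$I^T_\ell(g,g')$ and $s^T_\ell(g,\cP)$, defined for $g\in G$,
$g^{-1}g'\in\Gamma\setminus\{\mathrm{id}\}$ and $\cP\subseteq\Gamma$. With the
notation
\[
F^T_\ell(g,\cP):=\sum_{\mu\in\cP}E^T_\ell(g\mu)
+\frac12\sum_{\substack{\mu,\nu\in\cP\\ \mu\neq\nu}}I^T_\ell(g\mu,g\nu)
-s^T_\ell(g,\cP)
\]
and $U_\cP:=T\cap\bigcup_{\mu\in\cP}D_\mu^+$, they have the following
properties for every $g\in G$.
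\begin{description}
\item[(A6.1)] \textit{(Lower bound).}
$E(T)\geq F^T_\ell(g,\Gamma)-|T|\,\alpha(\ell)$.
\item[(A6.2)] \textit{(Upper bound).}
$E(U_\cP)\leq F^T_\ell(g,\cP)+|U_\cP|\,\alpha(\ell)$ for
$\cP\subseteq\Gamma$.
\item[(A6.3)] \textit{(Interaction average).}
\[
\frac1{|\triangle|}\int_G\ \sum_{\mu\in\Gamma\setminus\{\mathrm{id}\}}
I^T_\ell(h\mu,h)\,d\lambda(h)\geq-|T|\,\alpha(\ell).
\]
\item[(A6.4)] \textit{(Interaction support).} $I^T_\ell(g\mu,g\nu)=0$ unless
both $D_\mu^+$ and $D_\nu^+$ meet $T$.
\item[(A6.5)] \textit{(Normalization).} $s^T_\ell(g,\cP)=0$ when $\cP$ has at
most one element.
\item[(A6.6')] \textit{(Subadditivity).} For disjoint
$\cP,\cP'\subseteq\Gamma$,
\[
s^T_\ell(g,\cP\cup\cP')\leq s^T_\ell(g,\cP)+s^T_\ell(g,\cP').
\]
\end{description}
\end{description}

Here is the main result. It is proved in Section~\ref{sec:proof2}.

\begin{thm}[Limit for general domains]\label{thm:general}
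Suppose that \textnormal{\textbf{(P1)}--\textbf{(P5)}},
\textnormal{\textbf{(A1)}}, \textnormal{\textbf{(A2')}} and
\textnormal{\textbf{(A3)}--\textbf{(A6)}} hold, with $\cM_5=\cM$. If
$\Omega_n\in\cR$, $|\Omega_n|\to\infty$ and
$\operatorname{diam}(\Omega_n)=O(|\Omega_n|^{1/3})$, then
\[
\lim_{n\to\infty}\frac{E(\Omega_n)}{|\Omega_n|}=\bar e,
\]
with the constant $\bar e$ of Theorem~\ref{thm:reference}.
\end{thm}

\begin{remark}\label{rem:compare}
Theorem~\ref{thm:general} contains \cite[Theorem~2]{HLS1}. That theorem
assumes \textbf{(A2)}, namely $E(\Omega)\geq-\kappa|\Omega|$, which implies
\textbf{(A2')}. It also assumes \textbf{(A6.6)}, namely that
$s=s^T_\ell(g,\cdot)$ satisfies
\[
s(\cP_1\cup\cP_2\cup\cP_3)+s(\cP_2)\leq s(\cP_1\cup\cP_2)+s(\cP_2\cup\cP_3)
\]
for disjoint sets; our \textbf{(A6.6')} is the case $\cP_2=\emptyset$. The
remaining hypotheses are the same, except that we have dropped four
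requirements which play no part below: that $\eta$ be a power function, that
the sets of $\cR'$ be Fisher regular, that $\triangle$ be a polyhedron with
$G/\Gamma$ compact, and that $\tau$ be continuous.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:reference}: the reference set}
\label{sec:proof1}

Steps 1 and 2 define $\bar e$ and prove a general lower bound. They are all
that Section~\ref{sec:proof2} uses.

\step{1}{The constant $\bar e$.}
Put $K:=\kappa+1$. By \textbf{(A2')}, and by \textbf{(A4)} with
$\Omega'=\emptyset$, we have $|e_\ell|\leq K$ on $G$ for all large $\ell$. We
only consider such $\ell$, and we also take $\ell$ so large that
$\alpha(\ell)\leq1$. The function $e_\ell$ is measurable, because
$E(g\ell\triangle)$ is the pointwise limit of the integrands in \textbf{(A5)}
for $\Omega=k\triangle$, $k\to\infty$. Consider its mean values
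\[
M_\ell(x,L):=\frac1{|B(x,L)|}\int_{B(x,L)\times SO(3)}e_\ell\,d\lambda.
\]
By \textbf{(A3)}, the mean of $e_\ell(\cdot,R)$ over $B(x,L)$ is within
$\alpha(L)$ of its limit $\hat e(R\ell\triangle+x)$ as $L\to\infty$.
Integrating in $R$, we see that $M_\ell(x,L)$ is also within $\alpha(L)$ of
its limit. That limit does not depend on $x$, since $e_\ell$ is bounded and
the symmetric difference of $B(x,L)$ and $B(0,L)$ has volume $o(L^3)$. Calling
it $e^{\rm av}_\ell$, we have
\begin{equation}\label{eq:mean}
|M_\ell(x,L)-e^{\rm av}_\ell|\leq\alpha(L)
\qquad\text{for all }x\in\R^3,\ L\geq1.
\end{equation}
We define
\[
\bar e:=\limsup_{\ell\to\infty}e^{\rm av}_\ell\in[-K,K]
\qquad\text{and}\qquad
\tE(\Omega):=E(\Omega)-\bar e\,|\Omega|.
\]

\step{2}{A lower bound.}
The next lemma is a variant of \cite[Lemma~5]{HLS1}. Its point is that $U_n$
may be arbitrarily small or thin compared with the scale $V_n$.

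\begin{lemma}[Lower bound at a given scale]\label{lem:lower}
Let $V_n>0$ and $U_n\in\cM_5$. If $|U_n|_{\rm r}=O(V_n)$ and
$|\partial_tU_n|=o(V_n)$ for every fixed $t>0$, then
$\liminf_{n\to\infty}\tE(U_n)/V_n\geq0$.
\end{lemma}

\begin{proof}
Fix $\ell$ and $U\in\cM_5$, and put $\chi(u):=|U\cap B(u,\ell)|/|B(u,\ell)|$.
For every $g=(u,R)$ we claim that
\begin{equation}\label{eq:pointwise}
\frac{E(U\cap g\ell\triangle)}{|\ell\triangle|}\geq
\chi(u)\,e_\ell(g)-2K\,\mathbf{1}_{\partial_{r_1\ell}U}(u).
\end{equation}
If $u\notin\partial_{r_1\ell}U$, then the ball $B(u,r_1\ell)$ either lies in
$U$ or misses $U$. It contains $g\ell\triangle$ and $B(u,\ell)$, so both sides
equal $e_\ell(g)$ in the first case and $0$ in the second. If
$u\in\partial_{r_1\ell}U$, the right side is at most $-K$, and the left side
is at least $-\kappa$ by \textbf{(A2')}, since
$|U\cap g\ell\triangle|_{\rm r}\leq|\ell\triangle|$. This proves
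\eqref{eq:pointwise}.

By Fubini's theorem and \eqref{eq:mean},
\[
\int_G\chi(u)\,e_\ell(g)\,d\lambda(g)=\int_UM_\ell(x,\ell)\,dx
\geq\big(e^{\rm av}_\ell-\alpha(\ell)\big)|U|.
\]
Inserting \eqref{eq:pointwise} in \textbf{(A5)} therefore gives
\[
E(U)\geq e^{\rm av}_\ell\,|U|-(K+2)\,\alpha(\ell)\,|U|_{\rm r}
-2K\,|\partial_{r_1\ell}U|.
\]
Take $U=U_n$, with $|U_n|_{\rm r}\leq CV_n$, and let $n\to\infty$ at fixed
$\ell$. We obtain
\[
\liminf_{n\to\infty}\frac{\tE(U_n)}{V_n}\geq
-C\,|e^{\rm av}_\ell-\bar e|-C(K+2)\,\alpha(\ell).
\]
Now let $\ell\to\infty$ along a sequence for which
$e^{\rm av}_\ell\to\bar e$.
\end{proof}

\step{3}{Uniform convergence.}
This step and the next condense the corresponding argument of \cite{HLS1}. Let
$m_\ell:=\inf_Ge_\ell\leq e^{\rm av}_\ell$. By \eqref{eq:vanHove},
Lemma~\ref{lem:lower} applies to any sequence $U_n=g_n\ell_n\triangle$ with
$\ell_n\to\infty$ and $V_n=|U_n|$. Hence $\liminf m_\ell\geq\bar e$, and both
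$m_\ell$ and $e^{\rm av}_\ell$ tend to $\bar e$.

Fix $0<\eps<1$, and put $\ell':=(1-\eps)\ell$ and $\rho:=\eps r_0\ell/3$. By
convexity, $\ell'\triangle+B(0,3\rho)\subseteq\ell\triangle$. Given $g=(u,R)$,
let $Q$ be the set of $g'=(u',R')$ such that $|u'-u|<\rho$ and
$\|R'-R\|<\eps r_0/(3r_1)$ in operator norm. For $g'\in Q$ and
$y\in\ell'\triangle$ we have $|g'y-gy|<2\rho$, so
$g'\ell'\triangle+B(0,\rho)\subseteq g\ell\triangle$. For large $\ell$ we have
$\rho>\max(\delta,1)$, and \textbf{(A4)} gives
\[
e_\ell(g)\leq\inf_Qe_{\ell'}+6K\eps+\alpha(|\ell\triangle|).
\]
The set $Q$ fills a fraction $p>0$ of $B(u,\rho)\times SO(3)$, with $p$
independent of $g$ and $\ell$. As $e_{\ell'}-m_{\ell'}\geq0$, it follows from
\eqref{eq:mean} that
\[
p\,\big(\inf_Qe_{\ell'}-m_{\ell'}\big)\leq M_{\ell'}(u,\rho)-m_{\ell'}
\leq e^{\rm av}_{\ell'}-m_{\ell'}+\alpha(\rho).
\]
The right side is independent of $g$ and tends to zero. Thus
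$\limsup_{\ell\to\infty}\sup_Ge_\ell\leq\bar e+6K\eps$, and we let $\eps\to0$.

\step{4}{Change of reference set.}
Let $\bar e'$ be the constant belonging to $\triangle'$. Lemma~\ref{lem:lower}
with $U_n=n\triangle'$ and $V_n=|U_n|$ gives $\bar e'\geq\bar e$. By symmetry
the two are equal.\qed

\subsection{Proof of Theorem \ref{thm:general}: general domains}
\label{sec:proof2}

Put $V_n:=|\Omega_n|$. Lemma~\ref{lem:lower} and \eqref{eq:vanHove} give
$\liminf\tE(\Omega_n)/V_n\geq0$. For the upper bound, take $\ell_1$ from
\textbf{(P5)} with $\tau_0=1$, and fix $0<\eps<\min(\ell_1,t_0/(5r_1))$. It
suffices to prove that
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac{\tE(\Omega_n)}{V_n}\leq2K\,\eta(5r_1\eps),
\end{equation}
since the right side tends to zero with $\eps$.

From now on $n$ is large. The objects constructed below depend on $n$, which
we omit from the notation. The symbol $o(V_n)$ refers to the limit
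$n\to\infty$ at fixed $\eps$.

\step{1}{Choice of an enclosing set.}
By hypothesis $\Omega_n$ lies in a ball $B(x,\rho)$ with $\rho=C_0V_n^{1/3}$,
where $C_0$ is independent of $n$. Put $L:=2\rho/r_0$. For every
$(u,R)\in B(x,\rho)\times SO(3)$ we have
\[
RL\triangle+u\supseteq B(u,2\rho)\supseteq\Omega_n.
\]
At least one such pair satisfies
$e_L(u,R)\leq M_L(x,\rho)\leq e^{\rm av}_L+\alpha(\rho)$. Let
$T\in\cM_\triangle$ be the corresponding set. Its volume is a fixed multiple
of $V_n$, and the definition of $\bar e$ as an upper limit gives
\begin{equation}\label{eq:T}
\Omega_n\subseteq T,\qquad\tE(T)\leq o(V_n).
\end{equation}

\step{2}{Choice of a tiling.}
We apply \textbf{(A6)} to $T$ at the scale
\[
\ell:=\eps V_n^{1/3}.
\]
Let $\cF:=\{h\in G\ |\ 0\in h\triangle\}$, so that
$\cF\nu=\{h\ |\ 0\in h\nu^{-1}\triangle\}$ for $\nu\in\Gamma$. By
\textbf{(P4)} and \eqref{eq:Haar}, these sets partition $G$ up to a null set,
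and $\lambda(\cF)=|\triangle|$. Split the integral in \textbf{(A6.3)}
accordingly. By right invariance, the left side of \textbf{(A6.3)} is the mean
of $\sum_{\mu\neq\nu}I^T_\ell(h\mu,h\nu)$ over $h\in\cF$. We can therefore fix
$g\in G$ such that
\begin{equation}\label{eq:I}
\sum_{\substack{\mu,\nu\in\Gamma\\ \mu\neq\nu}}I^T_\ell(g\mu,g\nu)
\geq-|T|\,\alpha(\ell)=-o(V_n).
\end{equation}
We abbreviate $F:=F^T_\ell(g,\cdot)$, $s:=s^T_\ell(g,\cdot)$ and
$\tau:=\tau(\ell)$.

For large $n$ we have $\tau\leq1$, so each $D^+_\mu$ has diameter at most
$4r_1\ell$. Let
\[
J:=\{\mu\in\Gamma\ |\ D^+_\mu\cap T\neq\emptyset\}.
\]
The tiles $D_\mu$ with $\mu\in J$ are disjoint, have volume
$\ell^3|\triangle|$, and lie in one ball of radius $r_1(L+4\ell)$. Since
$L/\ell$ is constant, $\#J\leq N$ for some integer $N$ \emph{independent
of~$n$}.

The other tiles can be discarded. Indeed, \textbf{(A6.4)} and \textbf{(A6.6')}
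give $F(\Gamma)\geq F(J)+F(\Gamma\setminus J)$, while \textbf{(A6.2)} gives
$F(\Gamma\setminus J)\geq E(\emptyset)=0$. Hence, by \textbf{(A6.1)},
\begin{equation}\label{eq:FJ}
F(J)\leq E(T)+o(V_n).
\end{equation}

\step{3}{The energy of a union of tiles.}
For $\cP\subseteq J$ we subtract the expected energy and set
\[
\Phi(\cP):=F(\cP)-\bar e\sum_{\mu\in\cP}|T\cap D_\mu|.
\]
Since $\sum_{\mu\in J}|T\cap D_\mu|=|T|$, the bounds \eqref{eq:T} and
\eqref{eq:FJ} yield
\begin{equation}\label{eq:PhiJ}
\Phi(J)\leq o(V_n).
\end{equation}
We claim next that, uniformly in $\cP\subseteq J$,
\begin{equation}\label{eq:sandwich}
-o(V_n)\leq\tE(U_\cP)\leq\Phi(\cP)+o(V_n).
\end{equation}
The second inequality follows from \textbf{(A6.2)}, because
\[
0\leq|U_\cP|-\sum_{\mu\in\cP}|T\cap D_\mu|
\leq N\big((1+\tau)^3-1\big)|\ell\triangle|=o(V_n).
\]
For the first, note that $|U_\cP|_{\rm r}\leq|T|$ and that
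$\partial U_\cP\subseteq\partial T\cup\bigcup_{\mu\in J}\partial D^+_\mu$. So
for fixed $t$, by \eqref{eq:vanHove},
\[
|\partial_tU_\cP|\leq|\partial_tT|
+N\,\big|\partial_t\big((1+\tau)\ell\triangle\big)\big|=o(V_n).
\]
We may thus apply Lemma~\ref{lem:lower}, choosing for each $n$ the set
$\cP\subseteq J$ which minimizes $\tE(U_\cP)$. This proves
\eqref{eq:sandwich}.

What remains is a statement about finitely many numbers. In it, $q$ runs over
two-element sets.

\begin{lemma}[From the whole to its parts]\label{lem:finite}
Let $J$ be a set with at most $N$ elements, $N\geq1$, and let $\theta\geq0$.
Consider a real function of the form
\[
\Phi(\cP)=\sum_{\mu\in\cP}a_\mu+\sum_{q\subseteq\cP}w_q-s(\cP),
\qquad\cP\subseteq J,
\]
where $s$ vanishes on singletons and $s(J)\leq s(\cP)$ for all $\cP$. Suppose
that
\[
\Phi(J)\leq\theta,\qquad\sum_{q\subseteq J}w_q\geq-\theta,\qquad
\Phi(\cP)\geq-\theta\quad\text{if }\#\cP\in\{1,2\}.
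\]
Then $\Phi(\cP)\leq2N^3\theta$ for every $\cP\subseteq J$.
\end{lemma}

\begin{proof}
We have $a_\mu=\Phi(\{\mu\})\geq-\theta$. Comparing $\Phi(\cP)$ with $\Phi(J)$
term by term gives
\begin{equation}\label{eq:compare}
\Phi(\cP)\leq\big(1+\#(J\setminus\cP)\big)\theta
-\sum_{q\subseteq J,\ q\not\subseteq\cP}w_q.
\end{equation}
We use this twice. If $\cP$ is a pair $q_0$, the last sum is at least
$-\theta-w_{q_0}$. Hence $-\theta\leq\Phi(q_0)\leq N\theta+w_{q_0}$, that is,
$w_{q_0}\geq-(N+1)\theta$. Inserting this bound in \eqref{eq:compare} for a
general $\cP$, we get
$\Phi(\cP)\leq(N+1)\big(1+\binom N2\big)\theta\leq2N^3\theta$.
\end{proof}

Our function $\Phi$ has the required form, with
\[
a_\mu=E^T_\ell(g\mu)-\bar e\,|T\cap D_\mu|,\qquad
w_{\{\mu,\nu\}}=\frac{I^T_\ell(g\mu,g\nu)+I^T_\ell(g\nu,g\mu)}2.
\]
By \textbf{(A6.5)} and \textbf{(A6.6')}, adding one element to a set cannot
increase $s$. As $J$ is finite, $s(J)\leq s(\cP)$ for $\cP\subseteq J$. The
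three inequalities assumed in the lemma hold with $\theta=o(V_n)$: the first
is \eqref{eq:PhiJ}, the second is \eqref{eq:I} combined with \textbf{(A6.4)},
and the third follows from \eqref{eq:sandwich}. Since $N$ is fixed,
Lemma~\ref{lem:finite} and \eqref{eq:sandwich} give
\begin{equation}\label{eq:unions}
\max_{\cP\subseteq J}\tE(U_\cP)\leq o(V_n).
\end{equation}

\step{4}{Return to $\Omega_n$.}
Let $A:=A_{\tau,\ell,g}(\Omega_n)$. It is a union of enlarged tiles contained
in $\Omega_n\subseteq T$, so $A=U_\cP$ for some $\cP\subseteq J$. Hence
$\tE(A)\leq o(V_n)$ by \eqref{eq:unions}. Moreover $A\in\cR'$ by
\textbf{(P5)}, and $\dist(\partial A,\partial\Omega_n)>\delta$ because the
union is finite.

Almost every $y\in\Omega_n$ lies in some $D_\mu$. If
$\dist(y,\partial\Omega_n)>4r_1\ell+\delta$, then $D^+_\mu$ is one of the sets
which make up $A$. As $\delta\leq r_1\ell$ for large $n$, it follows that
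\[
|\Omega_n\setminus A|\leq|\partial_{5r_1\ell}\Omega_n|
\leq\eta(5r_1\eps)\,V_n.
\]
Finally, \textbf{(A4)} gives
\[
\tE(\Omega_n)\leq\tE(A)+(\kappa+|\bar e|)\,|\Omega_n\setminus A|
+V_n\,\alpha(V_n)\leq2K\,\eta(5r_1\eps)\,V_n+o(V_n).
\]
This is \eqref{eq:upper}, and Theorem~\ref{thm:general} is proved.\qed

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BL} X.~Blanc and M.~Lewin, \emph{Existence of the thermodynamic limit
for disordered quantum Coulomb systems}, J. Math. Phys. \textbf{53} (2012),
095209; arXiv:1201.4670.

\bibitem{CLY} J.~G. Conlon, E.~H. Lieb and H.-T. Yau, \emph{The Coulomb gas at
low temperature and low density}, Comm. Math. Phys. \textbf{125} (1989),
153--180.

\bibitem{DL} F.~J. Dyson and A.~Lenard, \emph{Stability of matter. I, II},
J. Math. Phys. \textbf{8} (1967), 423--434, and \textbf{9} (1968), 698--711.

\bibitem{F} C.~Fefferman, \emph{The thermodynamic limit for a crystal}, Comm.
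Math. Phys. \textbf{98} (1985), 289--311.

\bibitem{Fi} M.~E. Fisher, \emph{The free energy of a macroscopic system},
Arch. Rational Mech. Anal. \textbf{17} (1964), 377--410.

\bibitem{GS} G.~M. Graf and D.~Schenker, \emph{On the molecular limit of
Coulomb gases}, Comm. Math. Phys. \textbf{174} (1995), 215--227.

\bibitem{HLS1} C.~Hainzl, M.~Lewin and J.~P. Solovej, \emph{The thermodynamic
limit of quantum Coulomb systems. Part I. General theory}, Adv. Math.
\textbf{221} (2009), 454--487; arXiv:0806.1708.

\bibitem{HLS2} C.~Hainzl, M.~Lewin and J.~P. Solovej, \emph{The thermodynamic
limit of quantum Coulomb systems. Part II. Applications}, Adv. Math.
\textbf{221} (2009), 488--546; arXiv:0806.1709.

\bibitem{HLS3} C.~Hainzl, M.~Lewin and J.~P. Solovej, \emph{The thermodynamic
limit of quantum Coulomb systems: a new approach}, Proceedings of QMath10,
2008; arXiv:0806.2436.

\bibitem{LLS} M.~Lewin, E.~H. Lieb and R.~Seiringer, \emph{Statistical
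mechanics of the uniform electron gas}, J. \'Ec. polytech. Math. \textbf{5}
(2018), 79--116; arXiv:1705.10676.

\bibitem{LL} E.~H. Lieb and J.~L. Lebowitz, \emph{The constitution of matter:
existence of thermodynamics for systems composed of electrons and nuclei},
Adv. Math. \textbf{9} (1972), 316--398.

\bibitem{LR} E.~H. Lieb and M.~B. Ruskai, \emph{Proof of the strong
subadditivity of quantum-mechanical entropy}, J. Math. Phys. \textbf{14}
(1973), 1938--1941.

\bibitem{LT} E.~H. Lieb and W.~E. Thirring, \emph{Bound for the kinetic energy
of fermions which proves the stability of matter}, Phys. Rev. Lett.
\textbf{35} (1975), 687--689.

\bibitem{S} J.~P. Solovej, \emph{Quantum Coulomb gases}, lecture notes, 2010;
arXiv:1012.5178.

\end{thebibliography}

\end{document}
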